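\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\hat{\mathcal{A}}}
\newcommand{\X}{\hat{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of the domination theorem for regular, local, nonlinear Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chill and Claus showed that a local functional whose semigroup is order preserving and dominated by that of a regular, local Dirichlet form \(\E\) differs from \(\E\) by an integral of order zero. We give a short proof of their theorem, based on Dini's argument and Carath\'eodory's criterion. We also obtain the integral formula on the whole Dirichlet space, so that it determines the effective domain of the functional.
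\end{abstract}

\section{Introduction}

Arendt and Warma \cite{AW03} determined the semigroups which lie between the Dirichlet and the Neumann heat semigroup on a regular domain \(\Omega\subseteq\mathbb{R}^n\). If \(S\) comes from a regular, local, symmetric bilinear Dirichlet form and
\[
e^{t\Delta_D}f\leq S_tf\leq e^{t\Delta_N}f\qquad(t\geq0,\ 0\leq f\in L^2(\Omega)),
\]
then the energy of \(S\) is of Robin type,
\[
\int_\Omega|\nabla u|^2\dd x+\int_{\partial\Omega}u^2\dd\mu .
\]
Akhlil \cite{Ak18} removed the hypothesis of locality; further linear results are in \cite{ACD21,KLSSW23}. Chill and Warma \cite{CW12} treated the \(p\)-Laplace operator. For nonlinear Dirichlet forms \(\E\), Chill and Claus \cite[Theorem 6.2]{CC23} identified the local functionals \(\F\) with an order preserving, dominated semigroup as the perturbations
\[
\F(u)=\E(u)+\int B(x,u(x))\dd\mu .
\]
Our purpose is to give a short proof of this theorem under the same hypotheses.

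The work lies in representing \(\psi=\F-\E\) as an integral. In \cite{CC23}, \(\psi\) is localised from the outside, on compact sets. This takes separation theorems for the Dirichlet space \(\D\), an extension theorem of K\"onig and twelve lemmas, among them three separate approximation arguments for polar sets, zero sets and sets \(\{u\leq v\}\). We localise from the inside, on the sets \(\{w>0\}\) with \(w\in\D\). Such a set comes with its own cut-off functions \(f\wedge nw^+\), so no separation theorem is needed. That the resulting measures ignore polar sets and can be compared on \(\{u<v\}\) is read off from their definition. One use of Dini's argument gives countable additivity, and one explicit test function replaces all convergence statements for the measures and their densities. The representation on the effective domain, which is what \cite{CC23} proves, takes three short lemmas. An additional Hahn--Banach argument extends it to all of \(\D\).

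The general plan, namely to localise, take Radon--Nikodym densities and define \(B\) as a countable supremum, is that of \cite{CW12,CC23}; see Dal Maso \cite{DM83} for earlier representation theorems of this kind. The formula for \(B\) and the reduction from semigroups to \(\psi\) are taken from \cite{CC23}. Our construction of measures adapts the method of De Giorgi and Letta \cite{DL77}. Dini's argument for quasicontinuous functions and the description of unilateral convex sets by obstacles are familiar in potential theory; compare \cite{FP77} and \cite{AP79}. No result of \cite{CC23} is used in the proofs.

The next two sections fix the setting. Section \ref{sec:rm} contains the representation theorem, and Section \ref{sec:dom} the main result, Theorem \ref{thm:main}. We close with two examples concerning its formulation.

\section{Preliminaries}

We collect what we need from \cite{Ba96} and \cite{Cl23}. Let \(X\) be a Hausdorff space and \(m\) a Borel measure with full support. A convex, lower semicontinuous functional \(\E:L^2(X,m)\to[0,\infty]\) whose effective domain \(D(\E)=\{\E<\infty\}\) is dense generates a contraction semigroup on \(L^2(X,m)\) \cite{Br73}. All semigroups below arise in this way.

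\begin{defn}
Such a functional is a \underline{Dirichlet form} if its semigroup is order preserving and \(L^\infty\)-contractive \cite{CG03}. It is \underline{symmetric} if \(\E(0)=0\) and \(\E(-u)=\E(u)\) for all \(u\). It is \underline{local} if \(\E(u+v)=\E(u)+\E(v)\) whenever \(u,v\in D(\E)\) and \(|u|\wedge|v|=0\). A semigroup \(S\) is \underline{dominated} by a semigroup \(T\) if \(|S_tu|\leq T_t|u|\) for all \(t\geq0\) and \(u\in L^2(X,m)\).
\end{defn}

The following criteria are due to Barth\'elemy \cite{Ba96}; see also \cite[Section 3]{CHK16}.

\begin{thm}\label{thm:bar}
Let \(\E\) and \(\F\) generate the semigroups \(T\) and \(S\).
\begin{enumerate}
\item[(a)] \(S\) is order preserving if and only if, for all \(u,v\in L^2(X,m)\),
\begin{equation}\label{eq:order}
\F(u\wedge v)+\F(u\vee v)\leq\F(u)+\F(v).
\end{equation}
\item[(b)] Let \(S\) and \(T\) be order preserving and \(T_t0=0\) for all \(t\). Then \(S\) is dominated by \(T\) if and only if, for all \(u,v\in L^2(X,m)\) with \(v\geq0\),
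\begin{equation}\label{eq:dom}
\F\big((|u|\wedge v)\sgn u\big)+\E(|u|\vee v)\leq\F(u)+\E(v).
\end{equation}
\end{enumerate}
\end{thm}

Let \(\E\) be a symmetric Dirichlet form. Its \underline{Dirichlet space} is \(\D=\bigcup_{\lambda>0}\lambda D(\E)\), with positive cone \(\D^+\) and norm
\[
\|u\|_\D=\inf\{\lambda>0: \|u/\lambda\|_{L^2}^2+\E(u/\lambda)\leq1\}\geq\|u\|_{L^2}.
\]
The form is \underline{quasilinear} if \(D(\E)=\D\). The \underline{capacity} of \(A\subseteq X\) is
\[
\capa(A)=\inf\{\|w\|_\D: w\in\D,\ w\geq1\text{ a.e.\ on an open set containing }A\}.
\]
Sets of capacity zero are \underline{polar}, and \underline{quasi everywhere} (q.e.) means outside a polar set. A function is \underline{quasicontinuous} if there are open sets \(O\) of arbitrarily small capacity such that its restriction to \(X\setminus O\) is continuous.

\begin{thm}[Claus \cite{Cl23}]\label{thm:claus}
Let \(\E\) be a symmetric Dirichlet form.
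\begin{enumerate}
\item[(a)] \(\D\) is a Banach space, stable under \(\wedge\), \(\vee\) and the truncations \(u\mapsto(-c)\vee u\wedge c\) for \(c\geq0\). Moreover \(\|u^+\|_\D\leq\|u\|_\D\).
\item[(b)] The capacity is monotone and countably subadditive, and polar sets are \(m\)-null.
\item[(c)] A quasicontinuous function which is nonnegative a.e.\ on an open set is nonnegative q.e.\ on that set. In particular, quasicontinuous representatives are unique up to polar sets.
\item[(d)] If \(u_n\to u\) in \(\D\) and the \(u_n\) are quasicontinuous, then \(u\) has a quasicontinuous representative, to which a subsequence converges q.e.
\end{enumerate}
\end{thm}

\section{The compact space associated with a core}

The measure in the main theorem lives on a compact space which includes the abstract boundary of \(X\). We recall this space from \cite{CC23}.

\begin{defn}
A symmetric Dirichlet form is \underline{regular}, with \underline{core} \(\A\), if \(\A\) is a closed unital subalgebra of \(C_b(X)\) such that \(\D\cap\A\) is dense in \(\D\) and, together with the constants, generates a dense subalgebra of \(\A\).
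\end{defn}

Fix such a form. Gelfand theory provides a compact Hausdorff space \(\X\) and a continuous map \(\omega:X\to\X\) with dense range such that \(f\mapsto f\circ\omega\) maps \(C(\X)\) onto \(\A\). The image measure \(\hat m\) of \(m\) has full support, and \(f\mapsto f\circ\omega\) is an isometry from \(L^2(\X,\hat m)\) into \(L^2(X,m)\) which commutes with lattice operations and truncations. It is onto, because its range contains \(\D\cap\A\), which is dense in \(\D\) and hence in \(L^2(X,m)\). We identify the two \(L^2\)-spaces, take capacities on \(\X\), and apply Theorem \ref{thm:claus} there.

Since \(\X\) need not be metrisable, we work with the Baire \(\sigma\)-algebra, that is, the one generated by \(C(\X)\). By Theorem \ref{thm:claus}(d), each \(u\in\D\) is q.e.\ the limit of a sequence of continuous functions. So it has a quasicontinuous Baire representative, nonnegative if \(u\in\D^+\), and we always use one. \emph{Pointwise relations between functions and inclusions between sets are understood up to polar sets}, unless we say otherwise.

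We call a finite Baire measure on \(\X\) \underline{admissible} if it vanishes on polar Baire sets.

\begin{lem}\label{lem:borel}
An admissible measure \(\mu\) extends to a regular Borel measure for which all polar sets are null sets.
\end{lem}

\begin{proof}
Like every finite Baire measure on a compact Hausdorff space, \(\mu\) has a regular Borel extension \(\bar\mu\) \cite[Section 7.3]{Du02}. Given a polar set \(N\), choose open sets \(O_k\) containing every point of \(N\), and \(w_k\in\D^+\) with \(w_k\geq1\) on \(O_k\) and \(w_k\to0\) in \(\D\) and q.e. If \(\varphi\) is continuous and \(0\leq\varphi\leq1_{O_k}\), then \(\varphi\leq w_k\wedge1\) outside a polar Baire set. By regularity and dominated convergence, \(\bar\mu(O_k)\leq\int w_k\wedge1\dd\mu\to0\).
\end{proof}

\section{A Riesz--Markov theorem on the positive cone}\label{sec:rm}

Throughout this section \(\E\) is a regular, symmetric Dirichlet form satisfying the assumptions of \cite{CC23}:
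\begin{enumerate}
\item[(A1)] \(v\mapsto u\wedge v\) is continuous on \(\D\) for each \(u\in\D\);
\item[(A2)] \((-c)\vee u\wedge c\to u\) in \(\D\) as \(c\to\infty\), for each \(u\in\D\);
\item[(A3)] \((-c)\vee u\wedge c\to0\) in \(\D\) as \(c\to0\), for each \(u\in\D\);
\item[(A4)] \(\D\) is separable.
\end{enumerate}
By (A1), the map \(u\mapsto u^+\) is continuous. As \(u\wedge v=u-(u-v)^+\), the lattice operations are jointly continuous.

An \underline{integrand} is a function \(B:\X\times[0,\infty)\to[0,\infty]\), measurable for the product of the Baire and Borel \(\sigma\)-algebras, such that every \(B(x,\cdot)\) is nondecreasing, lower semicontinuous and zero at \(0\).

\begin{thm}\label{thm:rm}
Let \(\psi:\D^+\to[0,\infty]\) be monotone and lower semicontinuous with \(\psi(0)=0\). Suppose that, for \(u,v\in\D^+\),
\begin{equation}\label{eq:add}
\psi(u\vee v)\leq\psi(u)+\psi(v),\quad\text{with equality if }u\wedge v=0 .
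\end{equation}
Then there are an admissible measure \(\mu\) and an integrand \(B\) such that
\begin{equation}\label{eq:rep}
\psi(u)=\int_{\X}B(x,u(x))\dd\mu
\end{equation}
for every \(u\in\D^+\).
\end{thm}

In the following three lemmas \(\psi\) is as in the theorem. The first turns lower semicontinuity in norm into a monotone convergence theorem.

\begin{lem}\label{lem:dini}
If \(u_n,u\in\D^+\) and \(u_n\uparrow u\) q.e., then \(\psi(u)=\sup_n\psi(u_n)\).
\end{lem}

\begin{proof}
Let \(c,\epsilon>0\). By countable subadditivity there is an open set \(O\) with \(\capa(O)<\epsilon\) such that the restrictions of \(u\) and all \(u_n\) to \(\X\setminus O\) are continuous and \(u_n\uparrow u\) at every point there. By Dini's theorem, \(u-\epsilon\leq u_n\) on the compact set \(\X\setminus O\) for some \(n\). Choose \(w_\epsilon\in\D^+\) with \(w_\epsilon\geq1\) on \(O\) and \(\|w_\epsilon\|_\D<\epsilon\). The function
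\[
v_\epsilon=(u\wedge c-u\wedge\epsilon-cw_\epsilon)^+
\]
vanishes on \(O\) and is at most \((u-\epsilon)^+\), so \(v_\epsilon\leq u_n\). By (A1) and (A3), \(v_\epsilon\to u\wedge c\) in \(\D\) as \(\epsilon\to0\). Hence \(\psi(u\wedge c)\leq\sup_n\psi(u_n)\), and (A2) gives \(\psi(u)\leq\sup_n\psi(u_n)\). The reverse inequality holds by monotonicity.
\end{proof}

Let \(\U\) be the family of sets which agree q.e.\ with \(\{w>0\}\) for some \(w\in\D^+\). It contains \(\{u<v\}\) and \(\{u>c\}\) for \(u,v\in\D\) and \(c\geq0\): take \(w=(v-u)^+\) and \(w=u^+-u^+\wedge c\). It is stable under finite intersections and countable unions: take \(w_1\wedge w_2\) and \(\sum_n2^{-n}w_n/(1+\|w_n\|_\D)\), a series which converges in \(\D\) and q.e.

For \(f\in\D^+\), \(U\in\U\) and \(A\subseteq\X\) put
\begin{align*}
\alpha_f(U)&=\sup\{\psi(v): v\in\D^+,\ v\leq f1_U\},\\
\mu_f(A)&=\inf\{\alpha_f(U): U\in\U,\ A\cap\{f>0\}\subseteq U\}.
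\end{align*}
Since \(\alpha_f(U)\) is a monotone function of \(f1_U\), these definitions give
\begin{equation}\label{eq:basic}
\mu_f=\alpha_f\text{ on }\U,\qquad\mu_f(\X)=\psi(f),\qquad\mu_f=0\text{ on polar sets}.
\end{equation}
They also give, for \(u\in\D^+\),
\begin{equation}\label{eq:compare}
\mu_f(A)\leq\mu_u(A)\quad\text{if }A\subseteq\{f<u\}.
\end{equation}
Indeed, a competitor \(U\) for \(\mu_u(A)\) contains \(A\), hence so does \(U'=U\cap\{f<u\}\), and \(f1_{U'}\leq u1_U\).

\begin{lem}\label{lem:measure}
For every \(f\in\D^+\), \(\mu_f\) is a measure on the Baire sets.
\end{lem}

\begin{proof}
Let \(U=\bigcup_nU_n\) with \(U_n=\{w_n>0\}\) and \(w_n\in\D^+\). If \(v\in\D^+\) and \(v\leq f1_U\), then
\[
v_n=\bigvee_{i\leq n}(v\wedge nw_i)\uparrow v,
\]
so \(\psi(v)=\sup_n\psi(v_n)\) by Lemma \ref{lem:dini}. By \eqref{eq:add} we have \(\psi(v_n)\leq\sum_i\alpha_f(U_i)\). If the \(U_n\) increase, we also have \(\psi(v_n)\leq\alpha_f(U_n)\). Thus
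\begin{equation}\label{eq:alpha}
\alpha_f(U)\leq\sum_n\alpha_f(U_n),\qquad\text{and}\qquad\alpha_f(U)=\sup_n\alpha_f(U_n)\ \text{ if }U_n\uparrow U .
\end{equation}
The first relation shows that \(\mu_f\) is an outer measure.

We verify Carath\'eodory's criterion for \(W=\{w>0\}\), where \(w\in\D^+\). Let \(A\subseteq\X\), and let \(U=\{z>0\}\) contain \(A\cap\{f>0\}\), where \(z\in\D^+\). The sets
\[
P_n=U\cap\{z<nw\}\qquad\text{and}\qquad Q_n=\{nw<z\}
\]
are disjoint subsets of \(U\) and belong to \(\U\). By the equality case of \eqref{eq:add},
\[
\alpha_f(U)\geq\alpha_f(P_n)+\alpha_f(Q_n).
\]
Now \(P_n\uparrow U\cap W\) and \(Q_n\supseteq U\setminus W\), so \eqref{eq:alpha} yields
\[
\alpha_f(U)\geq\alpha_f(U\cap W)+\mu_f(A\setminus W)\geq\mu_f(A\cap W)+\mu_f(A\setminus W).
\]
Taking the infimum over \(U\), we see that \(W\) is \(\mu_f\)-measurable.

In particular \(\{\pm u>c\}\) is measurable for \(u\in\D\) and \(c\geq0\), so every \(u\in\D\) is measurable. By regularity of \(\E\), so is every function in \(C(\X)\).
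\end{proof}

\begin{lem}\label{lem:rep}
There are an admissible measure \(\mu\) and an integrand \(B\) such that \eqref{eq:rep} holds for every \(u\) in the closure \(\overline{D(\psi)}\) of \(D(\psi)=\{\psi<\infty\}\) in \(\D\).
\end{lem}

\begin{proof}
By (A4) there is a dense sequence \((f_n)\) in \(D(\psi)\). The measure
\[
\mu=\sum_n\frac{2^{-n}}{1+\psi(f_n)}\,\mu_{f_n}
\]
is admissible by \eqref{eq:basic}. Let \(b_n\geq0\) be a Baire density of \(\mu_{f_n}\) with respect to \(\mu\), and set
\[
B(x,s)=\sup_n\,b_n(x)1_{\{f_n(x)<s\}} .
\]
This is a countable supremum of integrands, hence an integrand. Fix \(u\in\overline{D(\psi)}\) and write \(I=\int B(x,u(x))\dd\mu\).

Given \(N\), partition \(\X\) into Baire sets \(A_1,\dots,A_N\) such that on \(A_n\) the maximum below is attained at the index \(n\). By \eqref{eq:compare} and \eqref{eq:basic},
\[
\int\max_{n\leq N}b_n1_{\{f_n<u\}}\dd\mu=\sum_{n\leq N}\mu_{f_n}(A_n\cap\{f_n<u\})\leq\sum_{n\leq N}\mu_u(A_n)=\psi(u).
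\]
Letting \(N\to\infty\) gives \(I\leq\psi(u)\).

For the reverse inequality let \(0<\lambda<1\) and consider the test functions
\[
v_n=f_n\wedge\tfrac{\lambda}{1-\lambda}(u-f_n)^+\leq f_n1_{\{f_n<u\}} .
\]
By \eqref{eq:basic},
\[
\psi(v_n)\leq\alpha_{f_n}(\{f_n<u\})=\int_{\{f_n<u\}}b_n\dd\mu\leq I .
\]
As \(\psi\) is monotone, \(\lambda u\in\overline{D(\psi)}\). Choose indices \(n_k\) with \(f_{n_k}\to\lambda u\) in \(\D\). Then \(v_{n_k}\to\lambda u\) as well, and therefore \(\psi(\lambda u)\leq I\). Letting \(\lambda\to1\) gives \(\psi(u)\leq I\).
\end{proof}

Lemma \ref{lem:rep} already suffices for the formula stated in \cite[Theorem 6.2]{CC23}. It remains to make the integral infinite outside \(\overline{D(\psi)}\).

\begin{proof}[Proof of Theorem \ref{thm:rm}]
In a representation \eqref{eq:rep} we may replace \(\mu\) by \(\mu+\nu\) for any admissible \(\nu\), if we multiply \(B\) by the density \(\mathrm{d}\mu/\mathrm{d}(\mu+\nu)\), with \(0\cdot\infty=0\). So any two representations can be written with a common measure.

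Take \((f_n)\), \(\mu\) and \(B\) from Lemma \ref{lem:rep} and its proof, and let \(K\) be the closure of \(D(\psi)-\D^+\) in \(\D\). It is convex, because \(D(\psi)\) is stable under \(\vee\). Also \(K\cap\D^+=\overline{D(\psi)}\), because the continuous map \(v\mapsto v^+\) sends \(D(\psi)-\D^+\) into \(D(\psi)\). By the Hahn--Banach theorem, \(\D\setminus K\) is a union of open half-spaces, and by (A4) countably many suffice. Thus
\[
K=\bigcap_{j\in J}\{\ell_j\leq c_j\}
\]
with \(J\subseteq\mathbb{N}\) and \(\ell_j\in\D'\) of norm one. Each \(\ell_j\) is positive, since \(-\D^+\subseteq K\). The positive linear functional \(\ell=\sum_j2^{-j}\ell_j\) is finite and satisfies the hypotheses of the theorem on \(\D^+\). Applying Lemma \ref{lem:rep} to it and passing to a common measure, we find an integrand \(C\) with \(\ell(v)=\int C(x,v(x))\dd\mu\) for all \(v\in\D^+\).

Put \(h=\sup_nf_n\). We claim that, for \(u\in\D^+\),
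\begin{equation}\label{eq:obstacle}
u\in\overline{D(\psi)}\quad\Longleftrightarrow\quad u\leq h\ \ \mu\text{-a.e.}
\end{equation}
The implication from left to right follows from Theorem \ref{thm:claus}(d). If \(u\leq h\) \(\mu\)-a.e., then the functions \(u_n=u\wedge(f_1\vee\dots\vee f_n)\in D(\psi)\) increase to \(u\) \(\mu\)-a.e. Each \(C(x,\cdot)\) is nondecreasing and left continuous, so monotone convergence gives
\[
0\leq2^{-j}\ell_j(u-u_n)\leq\ell(u)-\ell(u_n)\to0 .
\]
Hence \(\ell_j(u)\leq c_j\) for all \(j\), that is, \(u\in K\). This proves \eqref{eq:obstacle}.

Now redefine \(B(x,s)=\infty\) for \(s>h(x)\). The result is still an integrand. By \eqref{eq:obstacle}, the integral in \eqref{eq:rep} is unchanged for \(u\in\overline{D(\psi)}\), and it equals \(\infty=\psi(u)\) for all other \(u\in\D^+\).
\end{proof}

\section{Domination of semigroups with local energies}\label{sec:dom}

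\begin{defn}
A function \(\mathbb{R}\to[0,\infty]\) is \underline{bi-monotone} if it is nonincreasing on \((-\infty,0)\) and nondecreasing on \((0,\infty)\).
\end{defn}

\begin{thm}\label{thm:main}
Let \(\E\) be a regular, symmetric Dirichlet form which is quasilinear and local and satisfies (A1)--(A4) as well as
\begin{equation}\label{eq:modular}
\E(u\wedge v)+\E(u\vee v)=\E(u)+\E(v)\qquad(u,v\in D(\E)).
\end{equation}
Denote its semigroup by \(T\), and let \(S\) be the semigroup on \(L^2(X,m)\) of a convex, lower semicontinuous functional \(\F:L^2(X,m)\to[0,\infty]\). The following are equivalent.
\begin{enumerate}
\item[(i)] \(\F\) is local, and \(S\) is order preserving and dominated by \(T\).
\item[(ii)] There are a finite regular Borel measure \(\mu\) on \(\X\) which vanishes on polar sets and a Borel function \(B:\X\times\mathbb{R}\to[0,\infty]\), with \(B(x,\cdot)\) lower semicontinuous, bi-monotone and zero at \(0\) for \(\mu\)-a.e.\ \(x\), such that \(D(\F)\subseteq\D\) and
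\begin{equation}\label{eq:main}
\F(u)=\E(u)+\int_{\X}B(x,u(x))\dd\mu\qquad\text{for all }u\in\D .
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{CC23} the formula \eqref{eq:main} is stated for \(u\in D(\F)\), so our implication (i)\(\Rightarrow\)(ii) is stronger than the one there. For the converse, the formula has to be read on all of \(\D\), as the proof in \cite{CC23} does. Example \ref{ex:periodic} shows that the converse fails otherwise.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Locality and symmetry of \(\E\) give
\begin{equation}\label{eq:splitE}
\E(u)=\E(u^+)+\E(u^-)=\E(|u|)\qquad(u\in\D).
\end{equation}

(i)\(\Rightarrow\)(ii). By Theorem \ref{thm:bar}, the inequalities \eqref{eq:order} and \eqref{eq:dom} hold. For \(v=0\) the latter reads
\begin{equation}\label{eq:zero}
\F(0)+\E(|u|)\leq\F(u).
\end{equation}
So \(\F(0)\) is finite, and then \(\F(0)=0\) by locality. Next,
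\begin{equation}\label{eq:splitF}
\F(u)=\F(u^+)+\F(-u^-)\qquad(u\in L^2(X,m)).
\end{equation}
Here ``\(\geq\)'' is \eqref{eq:order} with \(v=0\), and locality gives equality when the right-hand side is finite. If \(u\in D(\F)\), then \eqref{eq:splitF} and \eqref{eq:zero} show that \(\E(u^+)\) and \(\E(u^-)\) are finite. Hence \(D(\F)\subseteq\D\).

Define \(\psi_\pm(u)=\F(\pm u)-\E(u)\) for \(u\in\D^+\). Both functionals vanish at \(0\), and they satisfy the other hypotheses of Theorem \ref{thm:rm}:
\begin{itemize}
\item For \(0\leq v\leq u\), inequality \eqref{eq:dom} applied to \(\pm u\) and \(v\) reads \(\F(\pm v)+\E(u)\leq\F(\pm u)+\E(v)\). So \(\psi_\pm\) is monotone, and in particular nonnegative.
\item On the Banach space \(\D\), the functional \(\E\) is finite, convex and lower semicontinuous, hence continuous. So \(\psi_\pm\) is lower semicontinuous.
\item Subtracting \eqref{eq:modular} from \eqref{eq:order}, applied to \(\pm u\) and \(\pm v\), and dropping the term \(\psi_\pm(u\wedge v)\geq0\) gives the inequality in \eqref{eq:add}. If \(u\wedge v=0\), equality follows from locality when \(\psi_\pm(u)\) and \(\psi_\pm(v)\) are finite, and from monotonicity otherwise.
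\end{itemize}
Represent \(\psi_\pm\) by integrands \(B_\pm\) and a common admissible measure \(\mu\), and extend \(\mu\) by Lemma \ref{lem:borel}. The function
\[
B(x,s)=B_+(x,s^+)+B_-(x,s^-)
\]
has the required properties. By \eqref{eq:splitE} and \eqref{eq:splitF}, \(\F(u)-\E(u)=\psi_+(u^+)+\psi_-(u^-)\) for \(u\in\D\), which is \eqref{eq:main}.

(ii)\(\Rightarrow\)(i). Write \(\Psi(u)\) for the integral in \eqref{eq:main}. Comparing integrands pointwise, we find that \(\Psi(u\wedge v)+\Psi(u\vee v)=\Psi(u)+\Psi(v)\), and that \(\Psi(u+v)=\Psi(u)+\Psi(v)\) if \(|u|\wedge|v|=0\). Hence \(\F\) is local and satisfies \eqref{eq:order}.

It suffices to check \eqref{eq:dom} for \(u\in\D\) and \(v\in\D^+\), since otherwise its right-hand side is infinite. Let \(w=(|u|\wedge v)\sgn u=(-v)\vee(u\wedge v)\in\D\). By \eqref{eq:splitE} and \eqref{eq:modular},
\begin{equation}\label{eq:self}
\E(w)+\E(|u|\vee v)=\E(|u|\wedge v)+\E(|u|\vee v)=\E(u)+\E(v).
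\end{equation}
Since \(w(x)\) lies between \(0\) and \(u(x)\), we have \(\Psi(w)\leq\Psi(u)\). Adding this to \eqref{eq:self} gives \eqref{eq:dom}, and Theorem \ref{thm:bar} yields (i).
\end{proof}

\section{Examples}

Let \(X=(0,1)\), and let \(\E(u)=\frac12\int_0^1|u'|^2\dd x\) with effective domain \(H^1(0,1)\). This form satisfies the hypotheses of Theorem \ref{thm:main} with \(\X=[0,1]\), and \(T\) is the Neumann heat semigroup. The first example shows why \eqref{eq:main} is required on all of \(\D\).

\begin{exmp}\label{ex:periodic}
Let \(\F=\E\) on \(\{u\in H^1(0,1):u(0)=u(1)\}\) and \(\F=\infty\) elsewhere. Then \eqref{eq:main} holds on \(D(\F)\) with \(B=0\). But \(S\) is not dominated by \(T\): for \(u=1\) and \(v(x)=x\), the left-hand side of \eqref{eq:dom} is infinite and the right-hand side is finite.
\end{exmp}

The second shows that locality cannot be omitted from (i), even for semigroups between the Dirichlet and the Neumann semigroup. This question is raised in \cite[Example 7.1]{CC23}.

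\begin{exmp}
Let \(\F=\E+\Psi\) on \(H^1(0,1)\) and \(\F=\infty\) elsewhere, where \(\Psi(u)=\max\{0,u(0),u(1)\}\). This functional is convex and lower semicontinuous. It satisfies \eqref{eq:order}, because \(\Psi(u\vee v)=\Psi(u)\vee\Psi(v)\) and \(\Psi(u\wedge v)\leq\Psi(u)\wedge\Psi(v)\). It satisfies \eqref{eq:dom} by \eqref{eq:self}, because \(\Psi(w)\leq\Psi(u)\).

If \(u\in H_0^1(0,1)\) and \(0\leq v\in H^1(0,1)\), then \(w\in H^1_0(0,1)\), and \(|u|\vee v\) has the same boundary values as \(v\). So \eqref{eq:self} and Theorem \ref{thm:bar} also show that the Dirichlet heat semigroup is dominated by the semigroups of \(\F\) and of \(\F(-\,\cdot\,)\).

However, \(\F\) is not local: for \(u=(1-2x)^+\) and \(v=(2x-1)^+\) we have \(\F(u+v)=\F(u)+\F(v)-1\).
\end{exmp}

\begin{thebibliography}{KLSSW23}

\bibitem[ACD21]{ACD21} S.~Arora, R.~Chill and J.-D.~Djida, Domination of semigroups generated by regular forms, arXiv:2111.15489.

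\bibitem[Akh18]{Ak18} K.~Akhlil, Locality and domination of semigroups, \emph{Results Math.} 73 (2018); arXiv:2006.02939.

\bibitem[AP79]{AP79} H.~Attouch and C.~Picard, Probl\`emes variationnels et th\'eorie du potentiel non lin\'eaire, \emph{Ann. Fac. Sci. Toulouse Math.} (5) 1 (1979), 89--136.

\bibitem[AW03]{AW03} W.~Arendt and M.~Warma, Dirichlet and Neumann boundary conditions: What is in between?, \emph{J. Evol. Equ.} 3 (2003), 119--135.

\bibitem[Bar96]{Ba96} L.~Barth\'elemy, Invariance d'un convexe ferm\'e par un semi-groupe associ\'e \`a une forme non-lin\'eaire, \emph{Abstr. Appl. Anal.} 1 (1996), 237--262.

\bibitem[Bre73]{Br73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[CC23]{CC23} R.~Chill and B.~Claus, Domination of nonlinear semigroups generated by regular, local Dirichlet forms, arXiv:2311.16341.

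\bibitem[CG03]{CG03} F.~Cipriani and G.~Grillo, Nonlinear Markov semigroups, nonlinear Dirichlet forms and applications to minimal surfaces, \emph{J. Reine Angew. Math.} 562 (2003), 201--235.

\bibitem[CHK16]{CHK16} R.~Chill, D.~Hauer and J.~Kennedy, Nonlinear semigroups generated by \(j\)-elliptic functionals, \emph{J. Math. Pures Appl.} 105 (2016), 415--450.

\bibitem[Cla23]{Cl23} B.~Claus, Energy spaces, Dirichlet forms and capacities in a nonlinear setting, \emph{Potential Anal.} 58 (2023), 159--179; arXiv:2007.12456.

\bibitem[CW12]{CW12} R.~Chill and M.~Warma, Dirichlet and Neumann boundary conditions for the \(p\)-Laplace operator: what is in between?, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012), 975--1002; corrigendum, ibid.\ 149 (2019), 1689--1691.

\bibitem[DL77]{DL77} E.~De Giorgi and G.~Letta, Une notion g\'en\'erale de convergence faible pour des fonctions croissantes d'ensemble, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 4 (1977), 61--99.

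\bibitem[DM83]{DM83} G.~Dal Maso, On the integral representation of certain local functionals, \emph{Ricerche Mat.} 32 (1983), 85--113.

\bibitem[Dud02]{Du02} R.~M.~Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem[FP77]{FP77} D.~Feyel and A.~de La Pradelle, Topologies fines et compactifications associ\'ees \`a certains espaces de Dirichlet, \emph{Ann. Inst. Fourier} 27 (1977), no.~4, 121--146.

\bibitem[KLSSW23]{KLSSW23} M.~Keller, D.~Lenz, M.~Schmidt, M.~Schwarz and M.~Wirth, Boundary representations of intermediate forms between a regular Dirichlet form and its active main part, arXiv:2301.01035.

\end{thebibliography}

\end{document}
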